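\documentclass[a4paper,12pt,reqno]{amsart}

\numberwithin{equation}{section}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\rad}{rad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Products of consecutive integers with the same primes]{Few pairs of products of consecutive integers have the same prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

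\begin{abstract}
Erd\H{o}s asked for an estimate of the number of pairs $m<n\leq X$ such that $m(m+1)$ and $n(n+1)$ have the same prime factors. We prove the bound $O(X^{2/3+\epsilon})$, for these products and for products of any two fixed lengths greater than one, where the best previous bound was $X^{1+o(1)}$.
With no restriction on the size of $n$, we show that for almost all $m$ there is no $n>m$ such that $n(n+1)\cdots(n+k-1)$ is composed of primes dividing $m(m+1)\cdots(m+k-1)$.
The same argument shows that almost all $abc$ triples are determined by their radical.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a positive integer $n$, write $\rad(n)$ for the product of the distinct primes dividing $n$, and $\omega(n)$ for their number. Given $k\geq 2$, put
\[
\Pi_k(x)\coloneqq x(x+1)\cdots(x+k-1).
\]
A block of $k$ consecutive integers starting at $m$ involves the same primes as a block of $\ell$ consecutive integers starting at $n$ precisely when
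\begin{equation}\label{eq:main}
\rad(\Pi_k(m))=\rad(\Pi_\ell(n)).
\end{equation}
We count the solutions by means of
\[
F_{k,\ell}(X)\coloneqq\#\left\{(m,n)\in\Z^2: 1\leq m<n\leq X,\ \eqref{eq:main}\text{ holds}\right\}.
\]

The pairs $m=2^j-2$, $n=m(m+2)$ show that $F_{2,2}(X)\gg\log X$. In 1980, Erd\H{o}s~\cite{Erdos} posed the problem of estimating $F_{2,2}(X)$. For longer blocks of equal length he expected the following, see also~\cite[B35]{Guy}.

\begin{conjecture}[Erd\H{o}s]\label{conj:erdos}
If $k=\ell\geq 3$, then~\eqref{eq:main} has only finitely many solutions in positive integers $m<n$.
\end{conjecture}

Most earlier work concerns the more restrictive condition that $\rad(m+i)=\rad(n+i)$ for each $0\leq i<k$, which is the subject of the Erd\H{o}s--Woods conjecture. Under that condition, Balasubramanian--Shorey--Waldschmidt~\cite{BSW} bounded $k$ in terms of $m$, and Lebowitz-Lockard~\cite[Theorem~6]{LL} showed that there are at most $X^{1/k+o(1)}$ pairs up to $X$. The latter bound rests on the fact that every prime involved divides $n-m$, so that the radical of the product is unusually small. Nothing of the kind follows from~\eqref{eq:main}, where a prime may occupy different positions in the two blocks. For this equation, the best bound that we are aware of is
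\[
F_{k,\ell}(X)\leq X\exp\left(O_{k,\ell}\left(\frac{\log X}{\log\log X}\right)\right),
\]
again due to Lebowitz-Lockard~\cite[Theorem~5]{LL}, who left open the problem of obtaining any exponent smaller than $1$~\cite[Section~3]{LL}. Our first result solves that problem for all $k$ and $\ell$.

\begin{theorem}\label{theorem:count}
Let $k,\ell\geq 2$ and $\epsilon>0$. Then for all $X\geq 3$ we have
\[
F_{k,\ell}(X)\ll X^{\theta+\epsilon},\qquad\text{where}\qquad \theta\coloneqq\min\left\{\frac23,\ \frac{k}{\ell},\ \frac{\ell}{k}\right\},
\]
and the implied constant depends only on $k$, $\ell$ and $\epsilon$.
\end{theorem}

In particular, $\rad(\Pi_k(m))$ takes $X+O(X^{2/3+\epsilon})$ distinct values for $m\leq X$. The exponents $k/\ell$ and $\ell/k$ come from a simple comparison of sizes, so the point of the theorem is the exponent $2/3$. The proof is in Section~\ref{section:count}. We first discard the integers for which the product is much larger than its radical. The remaining pairs lie on curves $v\Pi_k(x)=u\Pi_\ell(y)$ with $u$ and $v$ small, and they satisfy congruences which are strong enough to pay for the sum over these curves.

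Theorem~\ref{theorem:count} says nothing about whether a given $m$ has a partner $n$ that is very much larger than $m$. This is an instance of the problem of St{\o}rmer~\cite{Stormer}, who showed that only finitely many pairs of consecutive integers are composed of primes from a given finite set. The general upper bounds for the number of such pairs are exponential in the number of primes, see Lehmer~\cite{Lehmer}, and Ha--Soundararajan~\cite{HS} constructed sets of primes for which there are many. We show that for the primes dividing a typical block, the only large solution is the block itself.

\begin{theorem}\label{theorem:stormer}
Let $k\geq 2$. For $T\geq 1$, let $\mathcal{E}_T$ be the set of positive integers $m$ for which there is an integer $n>T$, with $n\neq m$, such that every prime dividing $\Pi_k(n)$ divides $\Pi_k(m)$. Then the upper density of $\mathcal{E}_T$ tends to $0$ as $T\to\infty$.
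\end{theorem}

Since $\Pi_k(n)$ divides $\Pi_\ell(n)$ for $\ell\geq k$, it follows that for almost all $m$, equation~\eqref{eq:main} has no solution with $n>m$ and $\ell\geq k$. This is a density one form of Conjecture~\ref{conj:erdos}.

Replacing $m$ by a rational number $a/b$ in the case $k=2$ leads to the radical of $ab(a+b)$. By a theorem of Evertse~\cite{Evertse}, at most $e^{O(\omega(r))}$ coprime pairs $(a,b)$ give rise to the same radical $r$. Our method shows that typically the pair is unique up to order.

\begin{theorem}\label{theorem:abc}
For all but $o(X^2)$ pairs of coprime integers $1\leq a,b\leq X$, the only coprime positive integers $a',b'$ satisfying
\[
\rad(a'b'(a'+b'))=\rad(ab(a+b))
\]
are given by $\{a',b'\}=\{a,b\}$.
\end{theorem}

Thus for almost all Frey curves $y^2=x(x-a)(x+b)$, the conductor determines $\{a,b\}$. Theorem~\ref{theorem:stormer} and Theorem~\ref{theorem:abc} are proved in Sections~\ref{section:stormer} and~\ref{section:abc} from a common estimate, Lemma~\ref{lemma:core}. Bounds for linear forms in logarithms show that a typical radical supports few patterns of exponents. For each pattern, a repeated prime factor of one integer then places a large prime factor of another in a sparse set of residue classes. Theorem~\ref{theorem:abc} also needs the subexponential $abc$ bound from a recent preprint of Pasten~\cite{Pasten}, which builds on work of Zhang. The other results do not depend on it.

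Finally, we record some lower bounds, which are proved in Section~\ref{section:families}.

\begin{proposition}\label{prop:families}
For large $X$ we have
\[
F_{3,2}(X)\gg X^{1/2},\qquad F_{4,2}(X)\gg X^{1/2},\qquad F_{3,4}(X)\gg\log X.
\]
\end{proposition}

It follows that $F_{4,2}(X)=X^{1/2+o(1)}$, so Theorem~\ref{theorem:count} is sharp in this case, and that $2/3$ cannot be replaced by a constant below $1/2$. Proposition~\ref{prop:families} also disproves the conjecture at the end of~\cite{LL} that~\eqref{eq:main} has finitely many solutions whenever $(k,\ell)\neq(2,2)$, and does so even for disjoint blocks of length at least $3$. We do not expect the exponent $2/3$ to be the truth when $k=\ell$. The order of magnitude of $F_{2,2}(X)$ remains unknown, and Conjecture~\ref{conj:erdos} remains open.

Throughout, $p$ and $q$ denote primes and $v_p$ is the $p$-adic valuation. Implied constants may depend on $k$, $\ell$ and $\epsilon$, and the value of $\epsilon$ may change from line to line.

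\section{Proof of Theorem~\texorpdfstring{\ref{theorem:count}}{1.2}}\label{section:count}

We may suppose that $X$ is large in terms of $k$ and $\ell$.

\subsection{Preliminaries}
Any common divisor of two of the integers $m,\dots,m+k-1$ is less than $k$. This has two consequences that we use repeatedly. The first is that
\begin{equation}\label{eq:radprod}
\prod_{0\leq i<k}\rad(m+i)\asymp\rad(\Pi_k(m)).
\end{equation}
The second is that $\Pi_k$ has at most $k$ roots modulo any power of a prime $p\geq k$, and $O(1)$ roots modulo any power of a smaller prime. Hence
\begin{equation}\label{eq:roots}
\#\left\{x\in\Z/Q\Z:\Pi_k(x)\equiv 0\bmod Q\right\}\ll k^{\omega(Q)}\ll Q^{\epsilon}.
\end{equation}

\begin{lemma}[de Bruijn~\cite{deBruijn}]\label{lemma:rankin}
Fix $A\geq 1$. If $1\leq r\leq X^A$, then there are $O_A(X^{\epsilon})$ positive integers up to $X^A$ all of whose prime factors divide $r$.
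\end{lemma}
\begin{proof}
For any $\sigma>0$, their number is at most
\[
X^{A\sigma}\prod_{p\mid r}\left(1-p^{-\sigma}\right)^{-1}\ll_{\sigma}X^{A\sigma}r^{\sigma}.
\]
Take $\sigma=\epsilon/(2A)$.
\end{proof}

\begin{lemma}[{Heath-Brown~\cite[Theorem~15]{HB}}]\label{lemma:HB}
Let $\Phi\in\Z[t,y]$ be absolutely irreducible, and let $B_1,B_2\geq 2$. Let $V$ be the maximum of $B_1^{e_1}B_2^{e_2}$ over the monomials $t^{e_1}y^{e_2}$ occurring in $\Phi$. Then the number of integer zeros of $\Phi$ with $|t|\leq B_1$ and $|y|\leq B_2$ is
\[
\ll (B_1B_2)^{\epsilon}\exp\left(\frac{\log B_1\log B_2}{\log V}\right),
\]
where the implied constant depends only on $\epsilon$ and the degree of $\Phi$.
\end{lemma}

\subsection{Points on curves}
Let $\G$ be the set of $g\in\Q[x]$ such that $\Pi_\ell(g(x))$ is a non-zero constant multiple of $\Pi_k(x)$.

\begin{lemma}\label{lemma:G}
If $k=\ell$, then $\G=\{x,\,1-k-x\}$. If $k\neq\ell$, then $\G$ is finite and its elements have degree at least $2$.
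\end{lemma}
\begin{proof}
Any $g\in\G$ has degree $k/\ell$. If $k=\ell$, then $g$ is an affine map permuting $\{0,-1,\dots,1-k\}$, which gives the first claim. In general, $g=c_0P_0$ and $g+1=c_1P_1$, where $c_0,c_1\in\Q$ and $P_0,P_1$ are distinct monic divisors of $\Pi_k$. There are finitely many choices for $P_0$ and $P_1$. They are linearly independent, so the relation $c_1P_1-c_0P_0=1$ determines $c_0$.
\end{proof}

\begin{lemma}\label{lemma:curve}
Let $u,v,Q$ be positive integers with $Q\leq X$, and let $0\leq m_0<Q$ be an integer. The number of pairs of positive integers $m\leq X$, $n\leq X^2$ such that
\[
v\Pi_k(m)=u\Pi_\ell(n),\qquad m\equiv m_0\bmod Q,\qquad n\neq g(m)\text{ for all }g\in\G,
\]
is $O(X^{\epsilon}(X/Q)^{1/2})$, uniformly in $u$, $v$, $Q$ and $m_0$.
\end{lemma}
\begin{proof}
Each pair is a zero of one of the $O(1)$ factors $\Psi$ of $u\Pi_\ell(y)-v\Pi_k(x)$ that are irreducible over $\Q$. As a polynomial in $y$, such a factor has constant leading coefficient, and so has positive degree. If this degree is $1$, then $\Psi$ is a multiple of $y-g(x)$ with $g\in\G$, and its zeros have been excluded. If $\Psi$ is not absolutely irreducible, then its rational zeros lie on two distinct conjugate curves, and there are $O(1)$ of them by B\'ezout's theorem.

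In the remaining case, apply Lemma~\ref{lemma:HB} to an integral multiple of $\Psi(m_0+Qt,y)$, with $B_1=2X/Q$ and $B_2=X^2$. This polynomial has degree at least $2$ in $y$, so $V\geq B_2^2$ and we obtain $O(X^{\epsilon}B_1^{1/2})$ zeros.
\end{proof}

\subsection{Splitting into cases}
We will bound the number of solutions of~\eqref{eq:main} with $1\leq m,n\leq X$ and $m\neq n$. This problem is unchanged on swapping $(m,k)$ with $(n,\ell)$. By Lemma~\ref{lemma:rankin}, each $m$ occurs in $O(X^{\epsilon})$ solutions, and so does each $n$.

For the exponents $\ell/k$ and $k/\ell$ we use the familiar device of counting by the smallest radical, as in~\cite{LL} and~\cite{Lichtman}. By~\eqref{eq:main} and~\eqref{eq:radprod}, there is some $0\leq i<k$ such that $\rad(m+i)\ll X^{\ell/k}$. Lemma~\ref{lemma:rankin} then leaves $O(X^{\ell/k+\epsilon})$ possibilities for $m$. The bound $O(X^{k/\ell+\epsilon})$ follows by symmetry.

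For the exponent $2/3$, let $r$ be the common value in~\eqref{eq:main}, and write
\begin{equation}\label{eq:uv}
\Pi_k(m)=ur,\qquad \Pi_\ell(n)=vr.
\end{equation}
By symmetry we may assume that $u\geq v$. Every such solution falls under at least one of the following cases:
\begin{enumerate}[label=(C\arabic*)]
\item $n=g(m)$ for some $g\in\G$.\label{C1}
\item $u>X^{1/3}$.\label{C2}
\item $v\leq u\leq X^{1/3}$, and $n\neq g(m)$ for all $g\in\G$.\label{C3}
\end{enumerate}
By Lemma~\ref{lemma:G}, case~\ref{C1} is empty when $k=\ell$, and contains $O(X^{1/2})$ solutions otherwise.

\subsection{Case~\texorpdfstring{\ref{C2}}{(C2)}}
\begin{lemma}\label{lemma:C2}
There are $O(X^{2/3+\epsilon})$ positive integers $m\leq X$ such that
\[
\Pi_k(m)>X^{1/3}\rad(\Pi_k(m)).
\]
\end{lemma}
\begin{proof}
Put $u_i\coloneqq(m+i)/\rad(m+i)$. By~\eqref{eq:radprod}, we have $u_0\cdots u_{k-1}>U$, where $U\coloneqq cX^{1/3}$ for a constant $c>0$ depending only on $k$. If some $u_i$ exceeds $U$, let $w$ be this $u_i$. Otherwise let $w$ be the first of the products $u_0\cdots u_j$ to exceed $U$, so that $U<w\leq U^2$. In either situation put $d\coloneqq\rad(w)$. By Lemma~\ref{lemma:rankin}, each $d$ comes from $O(X^{\epsilon})$ values of $w$.

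In the first situation, $wd$ divides $m+i\leq 2X$, so each $w$ accounts for $O(X/(Ud))$ values of $m$. In the second, $wd$ divides $\Pi_k(m)$, so by~\eqref{eq:roots} each $w$ accounts for $O(X^{\epsilon}(X/(Ud)+1))$ values of $m$. The total is
\[
\ll X^{\epsilon}\sum_{d\leq 2X}\frac{X}{Ud}+X^{\epsilon}\sum_{d\leq U^2}1\ll X^{2/3+\epsilon}.\qedhere
\]
\end{proof}

\subsection{Case~\texorpdfstring{\ref{C3}}{(C3)}}
\begin{lemma}\label{lemma:C3}
Case~\ref{C3} contains $O(X^{2/3+\epsilon})$ solutions.
\end{lemma}
\begin{proof}
Put $d\coloneqq\rad(uv)$. Then $d\leq u^2\leq X^{2/3}$, and so
\[
d^{3/2}\leq ud\leq X.
\]
Given $d$, there are $O(X^{\epsilon})$ choices for $(u,v)$ by Lemma~\ref{lemma:rankin}. Every prime dividing $uv$ divides $r$, so~\eqref{eq:uv} shows that $ud\mid\Pi_k(m)$. By~\eqref{eq:roots}, this confines $m$ to $O(X^{\epsilon})$ classes modulo $ud$. Since $v\Pi_k(m)=u\Pi_\ell(n)$, we can apply Lemma~\ref{lemma:curve} with $Q=ud$ in each class. The number of solutions is therefore
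\[
\ll X^{\epsilon}\sum_{d\leq X^{2/3}}\left(\frac{X}{d^{3/2}}\right)^{1/2}\ll X^{1/2+1/6+\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:count}]
The exponents $k/\ell$ and $\ell/k$, and case~\ref{C1}, were dealt with above. Lemma~\ref{lemma:C2} bounds case~\ref{C2}, since each $m$ occurs in $O(X^{\epsilon})$ solutions, and Lemma~\ref{lemma:C3} bounds case~\ref{C3}.
\end{proof}

\section{Integers with a typical radical}\label{section:typical}

Lemma~\ref{lemma:rankin} applies only to integers of polynomial size. In this section we set up a replacement for it, and prove the estimate behind Theorem~\ref{theorem:stormer} and Theorem~\ref{theorem:abc}.

Fix $k\geq 2$, and let $\delta>0$ be sufficiently small in terms of $k$. We take $X$ to be large in terms of $k$ and $\delta$, and set
\[
L\coloneqq\log\log X,\qquad K\coloneqq\exp(L^3),\qquad B\coloneqq X^{1/\sqrt{L}},\qquad E(p)\coloneqq\min\{pK,B\}.
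\]
Note that $K\leq E(p)\leq B=X^{o(1)}$.

\begin{definition}\label{def:regular}
A positive squarefree integer $r$ is \emph{regular} if the following hold:
\begin{enumerate}[label=(R\arabic*)]
\item $\omega(r)\leq L^{3/2}$, and every prime factor of $r$ is at most $2X$.\label{R1}
\item $\prod_{p\mid r}E(p)\leq X^{\delta^8}$.\label{R2}
\item The prime factors of $r$ up to $X^{\delta^4}$ have product at most $X^{\delta^2}$, and those up to $X^{\delta}$ have product at most $X^{1/2}$.\label{R3}
\item No two prime factors $p,q$ of $r$ satisfy $X^{\delta^4}<q<p\leq qX^{\delta^6}$.\label{R4}
\end{enumerate}
A positive integer $N$ is \emph{admissible} if $\rad(N)$ is regular and $v_p(N)\leq E(p)$ for all $p$.
\end{definition}

Both properties pass to divisors. It follows from~\ref{R2} that for all $Y>0$,
\begin{equation}\label{eq:admcount}
\#\left\{N\text{ admissible}:\rad(N)\leq Y\right\}\leq YX^{\delta^8}.
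\end{equation}

\subsection{Most radicals are regular}
The treatment of~\ref{R4} below follows the argument of Erd\H{o}s--Pomerance~\cite{EP} that the largest prime factors of $m$ and $m+1$ are rarely close together.

\begin{lemma}\label{lemma:regular}
The integer $\rad(\Pi_k(m))$ is regular for all but $O(\delta X)$ positive integers $m\leq X$. The integer $\rad(ab(a+b))$ is regular for all but $O(\delta X^2)$ pairs of positive integers $a,b\leq X$. The implied constants do not depend on $\delta$.
\end{lemma}
\begin{proof}
In both families no prime above $2X$ occurs, and a prime $p\leq 2X$ divides the radical $r$ for a proportion $O(1/p)$ of the family. By Mertens' estimates, the mean of $\omega(r)$ is $O(L)$, and the mean of $\sum_{p\mid r}\log E(p)$ is
\[
\ll\sum_{p\leq 2X}\frac{\log K+\min\{\log p,\log B\}}{p}\ll L^4+\log B\log L=o(\log X).
\]
Likewise, for $\gamma\in\{\delta^4,\delta\}$, the mean of the sum of $\log p$ over the prime factors $p\leq X^{\gamma}$ of $r$ is $O(\gamma\log X)$. By Markov's inequality, \ref{R1}, \ref{R2} and~\ref{R3} fail for a proportion $O(\delta)$.

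For~\ref{R4}, we have
\begin{equation}\label{eq:closepairs}
\sum_{q>X^{\delta^4}}\ \sum_{q<p\leq qX^{\delta^6}}\frac{1}{pq}\ll\sum_{q>X^{\delta^4}}\frac{\delta^6\log X}{q\log q}\ll\delta^2.
\end{equation}
Any two of $a$, $b$ and $a+b$ determine $(a,b)$, and all three lie in $[1,2X]$. So for any distinct primes $p$ and $q$ there are $O(X^2/(pq))$ pairs with $pq\mid ab(a+b)$, and~\eqref{eq:closepairs} completes the proof for the second family.

Now suppose that $p$ and $q$ divide $\Pi_k(m)$ and violate~\ref{R4}. If $q\leq X^{1/2-\delta}$, then $pq\leq X$. There are then $O(X/(pq))$ choices for $m$, and~\eqref{eq:closepairs} applies again. The primes $X^{1/2-\delta}<q\leq X^{1/2+\delta}$ have reciprocal sum $O(\delta)$, so they account for $O(\delta X)$ values of $m$.

It remains to consider $q>X^{1/2+\delta}$. Then $m+i=ap$ and $m+j=bq$ for some $0\leq i,j<k$, and $i\neq j$ because $pq>2X$. The cofactors satisfy
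\[
a,b\leq 2X^{1/2-\delta},\qquad a/k\leq b\leq kaX^{\delta^6},\qquad g\coloneqq\gcd(a,b)<k.
\]
Fix $i,j,a,b$. Then $m=m_0+abt/g$, where $t$ runs over an interval of length $gX/(ab)\gg X^{2\delta}$. The primes $p$ and $q$ are the values of two linear polynomials in $t$, with leading coefficients $b/g$ and $a/g$ and with resultant $\pm(i-j)/g\neq 0$. By the upper bound sieve~\cite[Theorem~2.3]{HR}, the number of such $t$ is
\[
\ll\left(\frac{a}{\varphi(a)}\right)^2\left(\frac{b}{\varphi(b)}\right)^2\frac{X}{ab(\delta\log X)^2}.
\]
The function $(n/\varphi(n))^2$ has bounded mean. Hence summing over $b$ contributes a factor $O(\delta^6\log X)$ and summing over $a$ a factor $O(\log X)$, for a total of $O(\delta^4X)$.
\end{proof}

\subsection{Bounds for the exponents}
We need only the following weak form of the standard estimates for linear forms in logarithms.

\begin{lemma}[Baker--W\"ustholz~\cite{BW}, Yu~\cite{Yu}]\label{lemma:logs}
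There is an absolute constant $C$ with the following property. Let $Y,H\geq 3$. Let $\alpha\neq 1$ be a product of powers of at most $s$ primes up to $Y$, with integer exponents of absolute value at most $H$. Put $W\coloneqq(2s\log Y)^{Cs}\log H$. Then
\[
\log|\log\alpha|\geq -W\qquad\text{and}\qquad v_p(\alpha-1)\leq pW\quad\text{for all }p.
\]
\end{lemma}

Suppose that $n(n+1)$ has at most $s$ prime factors, none exceeding $Y$. Taking $\alpha=(n+1)/n$ and $H=\max\{3,2\log(n+1)\}$, and using $0<\log\alpha<1/n$, we find that
\begin{equation}\label{eq:height}
\log n\leq(2s\log Y)^{O(s)}.
\end{equation}

\begin{lemma}[{Pasten~\cite[Theorem~1.1]{Pasten}}]\label{lemma:pasten}
There is an absolute constant $\kappa$ such that, for all but finitely many pairs of coprime positive integers $a,b$, the radical $r$ of $ab(a+b)$ satisfies
\[
\log(a+b)\leq r^{\kappa/\log\log r}.
\]
\end{lemma}

\begin{lemma}\label{lemma:admissible}
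\leavevmode
\begin{enumerate}
\item If $n\geq 1$ and $\rad(\Pi_k(n))$ is regular, then $\Pi_k(n)$ is admissible.\label{adm1}
\item If $a,b\geq 1$ are coprime and $\rad(ab(a+b))$ is regular and at most $2X^3$, then $ab(a+b)$ is admissible.\label{adm2}
\end{enumerate}
\end{lemma}
\begin{proof}
In~\eqref{adm1}, condition~\ref{R1} and~\eqref{eq:height} give $\log n\leq\exp(O(L^{5/2}))$. Therefore $v_p(\Pi_k(n))\leq 2k\log(n+k)\leq K$ for all $p$.

In~\eqref{adm2}, we may suppose that $(a,b)\neq(1,1)$. Lemma~\ref{lemma:pasten} gives $\log(a+b)\leq X^{O(1/L)}$, so all exponents in $ab(a+b)$ are at most $B$. Suppose that $p$ divides $N\in\{a,b,a+b\}$, and let $\alpha$ be the square of the ratio of the other two members of this set. Then $\alpha\neq 1$ and $v_p(N)\leq v_p(\alpha-1)$. By~\ref{R1} and Lemma~\ref{lemma:logs} with $Y=2X$ and $H=2B$, this is at most $p\exp(O(L^{5/2}))\leq pK$.
\end{proof}

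\subsection{Admissible integers with a given difference}
By~\eqref{eq:admcount}, there are not many more than $X$ admissible integers with radical close to $X$. The next lemma saves a power of $X$ over this bound when two such integers have a prescribed difference and are both noticeably larger than their radicals.

\begin{lemma}\label{lemma:core}
Let $h$ be a non-zero integer. There are at most $X^{1-\delta^6/2}$ pairs of coprime integers $A,A'>X^{1+2\delta}$ such that $A'-A=h$, the product $AA'$ is admissible, and
\[
X^{1/2}<\rad(A),\ \rad(A')\leq X^{1+k\delta^7}.
\]
\end{lemma}
\begin{proof}
By the \emph{smooth part} of an integer we mean its largest divisor composed of primes up to $X^{\delta^4}$. We claim that, after possibly swapping $A$ with $A'$ and replacing $h$ by $-h$, there are a prime $p\mid A$ and a divisor $M$ of $A'$ such that one of the following holds:
\begin{enumerate}[label=(\roman*)]
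\item $p>X^{\delta}$, $M\geq X^{\delta}$ and $\rad(M)\leq X^{\delta^2}$.\label{type1}
\item $M=q^2$, where $X^{\delta^4}<q<pX^{-\delta^6}$.\label{type2}
\end{enumerate}
Suppose first that one of the two integers, say $A'$, has smooth part $M\geq X^{\delta}$. Then $\rad(M)\leq X^{\delta^2}$ by~\ref{R3}. Since $\rad(A)>X^{1/2}$, the same condition shows that $A$ has a prime factor $p>X^{\delta}$. This gives~\ref{type1}. Suppose instead that both smooth parts are less than $X^{\delta}$. Each of $A$ and $A'$ exceeds its radical by a factor larger than $X^{\delta}$, so each is divisible by the square of a prime above $X^{\delta^4}$. These two primes are distinct. Call the larger one $p$ and the smaller one $q$. Then~\ref{R4} gives~\ref{type2}, and the claim is proved.

Write $A=p^et$ with $p\nmid t$, and suppose that $P<p\leq 2P$, where $P$ is one of $O(\log X)$ powers of $2$. We have $e\leq B$, and $t$ is admissible with $\rad(t)\leq X^{1+k\delta^7}/P$. By~\eqref{eq:admcount}, the number of choices for $(e,t)$ is at most
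\begin{equation}\label{eq:et}
\frac{BX^{1+k\delta^7+\delta^8}}{P}.
\end{equation}
Fix $P$, $e$ and $t$. The pair $(A,A')$ is now determined by $p$, which satisfies
\[
tp^e\equiv -h\bmod M,\qquad \gcd(tp,M)=1.
\]
For a given $M$, the number of classes modulo $M$ available to $p$ is at most the order of the $e$-torsion subgroup of $(\Z/M\Z)^{\times}$. This is at most
\[
2\prod_{q^f\parallel M}\gcd\left(e,q^{f-1}(q-1)\right)\leq 2e\rad(M)
\]
in general, and at most $e$ when $M$ is the square of an odd prime.

In case~\ref{type1}, there are at most $X^{\delta^2+\delta^8}$ choices for $M$ by~\eqref{eq:admcount}. Since $P\geq X^{\delta}/2$, the number of choices for $p$ is
\[
\ll X^{\delta^2+\delta^8}\cdot BX^{\delta^2}\left(\frac{P}{X^{\delta}}+1\right)\ll BPX^{-\delta/2}.
\]
In case~\ref{type2}, the number of choices for $p$ is at most
\[
\sum_{X^{\delta^4}<q<2PX^{-\delta^6}}B\left(\frac{P}{q^2}+1\right)\ll BPX^{-\delta^6}.
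\]
Multiplying by~\eqref{eq:et} and summing over $P$, we see that the number of pairs is
\[
\ll B^2X^{1+k\delta^7+\delta^8-\delta^6}\log X,
\]
uniformly in $h$. This is at most $X^{1-\delta^6/2}$, because $\delta$ is small and $B=X^{o(1)}$.
\end{proof}

\section{St{\o}rmer's problem for a typical block}\label{section:stormer}

We turn to Theorem~\ref{theorem:stormer}. A single $n$ with a small radical accounts for many values of $m$, so small and large radicals need separate arguments.

\subsection{Small radicals}
For $T\geq 1$, define
\[
\cR_T\coloneqq\left\{\rad(\Pi_k(n)):n>T\right\},\qquad \eta(T)\coloneqq\sum_{r\in\cR_T}\frac{k^{\omega(r)}}{r}.
\]

\begin{lemma}\label{lemma:series}
We have $\eta(T)\to 0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
By~\eqref{eq:height}, each $r$ arises from only finitely many $n$. Hence the least element of $\cR_T$ tends to infinity with $T$, and it is enough to show that $\eta(1)$ is finite. Let $R$ be a large power of $2$, and consider the terms with $R<r\leq 2R$.

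The terms with $\omega(r)>(\log R)^{1/3}$ contribute at most
\[
2^{-(\log R)^{1/3}}\prod_{p\leq 2R}\left(1+\frac{2k}{p}\right)\ll 2^{-(\log R)^{1/3}}(\log R)^{2k}.
\]
Suppose instead that $r=\rad(\Pi_k(n))$ satisfies $\omega(r)\leq(\log R)^{1/3}$. One of $n$ and $n+1$ has radical at most $\sqrt{2R}$. By~\eqref{eq:height}, each exponent in its factorisation is at most $\exp((\log R)^{1/2})$. The number of such $n$ is therefore
\[
\ll R^{1/2}\exp\left((\log R)^{5/6}\right),
\]
and these terms contribute at most $R^{-1/2+o(1)}$. Both contributions are summable over the powers of $2$.
\end{proof}

\subsection{Large radicals}
\begin{lemma}\label{lemma:large}
There are $o(X)$ positive integers $m\leq X$ for which there is a positive integer $n\neq m$ such that $r\coloneqq\rad(\Pi_k(n))$ exceeds $X$ and divides $\Pi_k(m)$.
\end{lemma}
\begin{proof}
Fix $\delta$ as in Section~\ref{section:typical}. By Lemma~\ref{lemma:regular}, and since $\delta$ can be taken arbitrarily small, it suffices to prove the bound $o(X)$ for those $m$ such that $\rad(\Pi_k(m))$ is regular. Then $r$ is regular too, and $\Pi_k(n)$ is admissible by Lemma~\ref{lemma:admissible}\eqref{adm1}. As $r>X$, it follows from~\eqref{eq:roots} and~\ref{R1} that each $n$ accounts for at most $X^{o(1)}$ values of $m$.

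By~\eqref{eq:admcount}, there are $O(X^{1-\delta^7+\delta^8})$ choices for $n$ such that $\rad(n+j)\leq X^{1-\delta^7}$ for some $0\leq j<k$. These account for $o(X)$ values of $m$. For the other $n$, we combine~\eqref{eq:radprod} with $r\leq\Pi_k(m)\ll X^k$ to obtain
\[
r\gg X^{k-k\delta^7}\qquad\text{and}\qquad X^{1-\delta^7}<\rad(n+j)\leq X^{1+k\delta^7}\quad\text{for }0\leq j<k.
\]
Lemma~\ref{lemma:core}, with $(A,A')=(n,n+1)$, shows that at most $X^{1-\delta^6/2}$ of them exceed $X^{1+2\delta}$. These again account for $o(X)$ values of $m$.

Finally, suppose that $n\leq X^{1+2\delta}$. Then $u\coloneqq\Pi_k(m)/r$ and $v\coloneqq\Pi_k(n)/r$ are positive integers of size at most $X^{3k\delta}$, and $v\Pi_k(m)=u\Pi_k(n)$. Apply Lemma~\ref{lemma:curve} with $\ell=k$ and $Q=1$, noting that its last condition holds by Lemma~\ref{lemma:G}. Summing over $u$ and $v$ gives $O(X^{6k\delta+1/2+\epsilon})=o(X)$ values of $m$.
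\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:stormer}]
A squarefree integer $r\leq X$ divides $\Pi_k(m)$ for at most $2k^{\omega(r)}X/r$ positive integers $m\leq X$. Together with Lemma~\ref{lemma:large}, this shows that $\mathcal{E}_T$ has upper density at most $2\eta(T)$. Now apply Lemma~\ref{lemma:series}.
\end{proof}

\section{Radicals of \texorpdfstring{$abc$}{abc} triples}\label{section:abc}

In the proof of Theorem~\ref{theorem:abc}, the curves of Lemma~\ref{lemma:curve} are replaced by cubic surfaces.

\begin{lemma}[{Heath-Brown~\cite[Theorem~10]{HB}}]\label{lemma:cubic}
A non-singular cubic surface in $\mathbb{P}^3$ over $\Q$ has $O(H^{52/27+\epsilon})$ rational points of height at most $H$ that do not lie on any of its lines. The implied constant depends only on $\epsilon$.
\end{lemma}

\begin{lemma}\label{lemma:surface}
Let $u$ and $v$ be positive integers. The number of solutions of
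\[
v\,ab(a+b)=u\,a'b'(a'+b')
\]
in positive integers $a,b,a',b'\leq H$ with $\gcd(a,b)=\gcd(a',b')=1$ and $\{a,b\}\neq\{a',b'\}$ is $O(H^{52/27+\epsilon})$, uniformly in $u$ and $v$.
\end{lemma}
\begin{proof}
The form $xy(x+y)$ has no repeated factor, so the surface $vxy(x+y)=uzw(z+w)$ is non-singular. Distinct solutions give distinct rational points on it. By Lemma~\ref{lemma:cubic}, it is enough to check that these points avoid the $27$ lines.

Nine of the lines make up the locus $xy(x+y)=zw(z+w)=0$, which contains none of our points. On each of the other eighteen, the vector $(z,w,-z-w)$ is $\lambda$ times a fixed permutation of $(x,y,-x-y)$, where $\lambda^3=v/u$. The vectors $(a,b,-a-b)$ and $(a',b',-a'-b')$ are primitive, and each has exactly one negative entry. So a solution on such a line would have $\lambda=1$ and $\{a,b\}=\{a',b'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:abc}]
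We use Section~\ref{section:typical} with $k=3$. By Lemma~\ref{lemma:regular}, it suffices to show for each small $\delta$ that there are $o(X^2)$ exceptional pairs $(a,b)$ for which $r\coloneqq\rad(ab(a+b))$ is regular.

Take such a pair. Let $a'\leq b'$ be coprime positive integers with the same radical $r$ and with $\{a',b'\}\neq\{a,b\}$, and put $c'\coloneqq a'+b'$. Then
\begin{equation}\label{eq:threerad}
\rad(a')\rad(b')\rad(c')=r\leq 2X^3,
\end{equation}
and $a'b'c'$ is admissible by Lemma~\ref{lemma:admissible}\eqref{adm2}. By Lemma~\ref{lemma:rankin}, each $(a',b')$ accounts for at most $X^{o(1)}$ pairs $(a,b)$.

Any two of $a',b',c'$ determine the third. Hence by~\eqref{eq:admcount}, the number of $(a',b')$ for which two of the factors in~\eqref{eq:threerad} have product at most $X^{2-\delta^7}$ is $O(X^{2-\delta^7+2\delta^8}\log X)$. These account for $o(X^2)$ pairs $(a,b)$. For the other $(a',b')$, we have
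\[
r>X^{3-2\delta^7}\qquad\text{and}\qquad X^{1/2}<\rad(a'),\ \rad(b'),\ \rad(c')\leq 2X^{1+\delta^7}.
\]

Suppose that $b'>X^{1+2\delta}$. There are $O(X^{1+\delta^7+\delta^8})$ choices for $a'$ by~\eqref{eq:admcount}. For each of them, apply Lemma~\ref{lemma:core} with $h=a'$ and $(A,A')=(b',c')$. This gives $O(X^{2-\delta^6/3})$ choices for $(a',b')$, and so $o(X^2)$ pairs $(a,b)$.

If $b'\leq X^{1+2\delta}$, then $u\coloneqq ab(a+b)/r$ and $v\coloneqq a'b'c'/r$ are positive integers of size at most $X^{7\delta}$. By Lemma~\ref{lemma:surface}, the number of pairs $(a,b)$ arising in this way is
\[
\ll X^{14\delta+(1+2\delta)(52/27+\epsilon)}=o(X^2).\qedhere
\]
\end{proof}

\section{Infinite families of solutions}\label{section:families}

We finish with the proof of Proposition~\ref{prop:families}. Any product of at least two consecutive integers is even, so powers of $2$ play no part in checking~\eqref{eq:main}.

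\subsection{When \texorpdfstring{$(k,\ell)=(3,2)$ or $(4,2)$}{(k,l)=(3,2) or (4,2)}}
The identities
\[
\Pi_2(m(m+2))=(m+1)\Pi_3(m)\qquad\text{and}\qquad 4\,\Pi_2\left(\frac{m(m+3)}{2}\right)=\Pi_4(m)
\]
provide a solution with $m<n\leq 3m^2$ for every $m\geq 1$. Hence $F_{3,2}(X)\gg X^{1/2}$ and $F_{4,2}(X)\gg X^{1/2}$.

\subsection{When \texorpdfstring{$(k,\ell)=(3,4)$}{(k,l)=(3,4)}}
Here we use a Pell equation, as Bauer--Bennett~\cite{BB} did to construct square products of blocks of four integers. Suppose that
\begin{equation}\label{eq:pell}
(2n+3)^2-8(m+1)^2=1.
\end{equation}
Then $(n+1)(n+2)=2(m+1)^2$. Subtracting $2$ from both sides gives $n(n+3)=2m(m+2)$, and so
\[
\Pi_4(n)=4(m+1)\Pi_3(m).
\]
Thus~\eqref{eq:main} holds. The powers $(3+\sqrt{8})^j$ with $j\geq 3$ provide $\gg\log X$ solutions of~\eqref{eq:pell} up to $X$. They satisfy $m\geq 34$ and $n+2>\sqrt{2}(m+1)$, so $n>m+2$ and the two blocks are disjoint. The first two are
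\begin{align*}
\rad(34\cdot35\cdot36)&=\rad(48\cdot49\cdot50\cdot51),\\
\rad(203\cdot204\cdot205)&=\rad(287\cdot288\cdot289\cdot290).
\end{align*}
This completes the proof of Proposition~\ref{prop:families}.

\begin{thebibliography}{99}

\bibitem{BW}
A.~Baker and G.~W\"ustholz.
Logarithmic forms and group varieties.
\emph{J. Reine Angew. Math.}, 442:19--62, 1993.

\bibitem{BSW}
R.~Balasubramanian, T.~N. Shorey, and M.~Waldschmidt.
On the maximal length of two sequences of consecutive integers with the same prime divisors.
\emph{Acta Math. Hungar.}, 54(3--4):225--236, 1989.

\bibitem{BB}
M.~Bauer and M.~A. Bennett.
On a question of Erd\H{o}s and Graham.
\emph{Enseign. Math. (2)}, 53:259--264, 2007.

\bibitem{deBruijn}
N.~G. de~Bruijn.
On the number of integers $\leq x$ whose prime factors divide $n$.
\emph{Illinois J. Math.}, 6:137--141, 1962.

\bibitem{Erdos}
P.~Erd\H{o}s.
How many pairs of products of consecutive integers have the same prime factors?
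\emph{Amer. Math. Monthly}, 87:391--392, 1980.

\bibitem{EP}
P.~Erd\H{o}s and C.~Pomerance.
On the largest prime factors of $n$ and $n+1$.
\emph{Aequationes Math.}, 17:311--321, 1978.

\bibitem{Evertse}
J.-H. Evertse.
On equations in $S$-units and the Thue--Mahler equation.
\emph{Invent. Math.}, 75:561--584, 1984.

\bibitem{Guy}
R.~K. Guy.
\emph{Unsolved problems in number theory}.
Springer, New York, third edition, 2004.

\bibitem{HS}
J.~Ha and K.~Soundararajan.
Many solutions to the $S$-unit equation $a+1=c$.
\emph{Acta Math. Hungar.}, 160:153--160, 2020.

\bibitem{HR}
H.~Halberstam and H.-E. Richert.
\emph{Sieve methods}.
Academic Press, London, 1974.

\bibitem{HB}
D.~R. Heath-Brown.
The density of rational points on curves and surfaces.
\emph{Ann. of Math. (2)}, 155:553--595, 2002.

\bibitem{LL}
N.~Lebowitz-Lockard.
On pairs of consecutive sequences with the same radicals.
arXiv:2507.09899, 2025.

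\bibitem{Lehmer}
D.~H. Lehmer.
On a problem of St\"ormer.
\emph{Illinois J. Math.}, 8:57--79, 1964.

\bibitem{Lichtman}
J.~D. Lichtman.
The $abc$ conjecture is true almost always.
arXiv:2505.13991, 2025.

\bibitem{Pasten}
H.~Pasten.
A bound related to the $abc$ conjecture.
arXiv:2612.02284, 2026.

\bibitem{Stormer}
C.~St{\o}rmer.
Quelques th\'eor\`emes sur l'\'equation de Pell $x^2-Dy^2=\pm1$ et leurs applications.
\emph{Skrifter Videnskabs-selskabet (Christiania), Mat.-Naturv. Kl.}, I(2), 1897.

\bibitem{Yu}
K.~Yu.
$p$-adic logarithmic forms and group varieties~I.
\emph{J. Reine Angew. Math.}, 502:29--92, 1998.

\end{thebibliography}

\end{document}
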